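# Point interactions at re-entrant corners: a short proof of Posilicano's approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posilicano proved that every self-adjoint Dirichlet Laplacian on a polygon with $n$ non-convex corners is a norm resolvent limit of Friedrichs Laplacians with $n$ point interactions. We derive the convergence from one application of Parseval's identity to the Green function of a sector. No regularity theory for corner domains is needed. The proof also gives the optimal rate and allows tangential approach to the vertices.

## 1. Introduction

### Setting

We use the setting of [8], with $-\Delta$ in place of $\Delta$. Inner products are antilinear in the first argument.

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz curvilinear polygon whose sides are straight near its non-convex vertices $v_1,\dots,v_n$. Choose $a>0$ so that the sets $W_k=\Omega\cap B(v_k,a)$ are disjoint sectors. In polar coordinates at $v_k$,
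$$W_k=\{0<r<a,\ 0<\theta<\pi/\beta_k\},\qquad \tfrac12<\beta_k<1 .$$

Let $S$ be $-\Delta$ on $H^2(\Omega)\cap H^1_0(\Omega)$. Let $A\supset S$ be the Friedrichs Laplacian, with domain $\{u\in H^1_0:\Delta u\in L^2\}$. Its inverse $R$ extends to a bounded map $H^{-1}(\Omega)\to H^1_0(\Omega)$.

The Green function $G_y$ is the unique solution of $-\Delta G_y=\delta_y$ that agrees near $\partial\Omega$ with an element of $H^1_0(\Omega)$. For $f\in L^2(\Omega)$, the function $Rf$ is continuous in $\Omega$ and $(Rf)(y)=\langle G_y,f\rangle$.

Let $\chi_k$ be a smooth radial cut-off, equal to $1$ for $r\le a/3$ and to $0$ for $r\ge 2a/3$. Put
$$u_k^\pm=\pi^{-1/2}r^{\pm\beta_k}\sin\beta_k\theta,\qquad \sigma_k=\chi_ku_k^-,\qquad g_k=\sigma_k+R\Delta\sigma_k .$$
The function $g_k\in L^2(\Omega)$ is harmonic. It does not depend on the cut-off, since two choices differ by a harmonic element of $H_0^1$. The renormalized value of a function $u$ at $v_k$ is
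$$\tau_ku=\lim_{t\downarrow0}\ \int_{W_k\cap\{r<t\}}u\ \Big/\int_{W_k\cap\{r<t\}}u_k^+ .$$
Evaluating the denominator gives the definition in [8, Lemma 2.5].

Let $\Pi$ be the orthogonal projection onto a subspace $V\subset\mathbb C^n$, and let $\Theta$ be a Hermitian operator on $V$. The *corner Laplacian* $H^{\Pi,\Theta}$ is the map $u\mapsto f$ defined on the functions
$$u=Rf+\sum_j\xi_jg_j,\qquad f\in L^2,\quad \xi\in V,\quad \Pi\big(\tau_k(u-\xi_kg_k)\big)_{k=1}^n=\Theta\xi. \tag{1}$$
Lemma 2 will show that these limits exist.

For distinct points $Y=(y_1,\dots,y_n)$ of $\Omega$, the *point interaction* $H_Y^{\Pi,\Theta}$ is the map $u\mapsto f$ defined on the functions
$$u=Rf+\sum_j\eta_jG_{y_j},\qquad f\in L^2,\quad \eta\in V,\quad \Pi\big((u-\eta_kG_{y_k})(y_k)\big)_{k=1}^n=\Theta\eta. \tag{2}$$

These are the operators $-\Delta_\Omega^{\Pi,\Theta}$ and $-\Delta_{Y,\Omega}^{\Pi,\Theta}$ of [8, Theorems 2.7 and 3.2]. (The boundary condition printed in Theorem 3.2 there has a stray factor $1/2\pi$. Condition (2) is the one that matches its resolvent formula.)

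### The theorems

Suppose that $y_k\in W_k$ has polar coordinates $(\rho_k,\vartheta_k)$ with $\rho_k<a/3$. Put
$$\mu_k=u_k^+(y_k),\qquad M=\operatorname{diag}(\mu_1,\dots,\mu_n),\qquad \varepsilon=\max_k\frac{\rho_k^{1-\beta_k}}{\sin\beta_k\vartheta_k}.$$
Let $\Pi_Y$ be the orthogonal projection onto $M^{-1}V$, and let $\Theta_Y=\Pi_YM\Theta M\Pi_Y$.

**Theorem 1 (approximation).** *The operators (1) and (2) are self-adjoint. For every $(\Pi,\Theta)$ and every $z\in\mathbb C\setminus\mathbb R$,*
$$\big\|(H_Y^{\Pi_Y,\Theta_Y}+z)^{-1}-(H^{\Pi,\Theta}+z)^{-1}\big\|=O(\varepsilon)\qquad\text{as }\varepsilon\to0 .$$

The main theorem of [8], Theorem 3.6, asserts convergence when $y_k\to v_k$ with each $\sin\beta_k\vartheta_k$ bounded away from zero. In that case $\varepsilon\to0$, so Theorem 1 contains it.

We also reprove the companion result, which shows that every self-adjoint extension of $S$ is such a limit.

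**Theorem 2 ([8, Theorem 2.7]).** *The operators $H^{\Pi,\Theta}$ are exactly the self-adjoint extensions of $S$. Whenever both resolvents exist,*
$$(H^{\Pi,\Theta}+z)^{-1}=(A+z)^{-1}+F_z\Pi\,(\Theta+\Pi\Gamma_z\Pi)^{-1}\,\Pi F_{\bar z}^* .$$
*Here, with $p_k=(z-\Delta)\sigma_k$,*
$$F_z\xi=\sum_k\xi_k\big(\sigma_k-(A+z)^{-1}p_k\big),$$
$$(\Gamma_z)_{kj}=\big(z\|\sigma_k\|^2+\|A^{-1/2}\Delta\sigma_k\|^2\big)\delta_{kj}-\int_\Omega p_k\,(A+z)^{-1}p_j .$$

### Previous work

Birman and Skvortsov [1] proved that $S$ is closed and symmetric with deficiency indices $(n,n)$. Its extensions were described by Derkach and Malamud [3, §10] and by Posilicano [8]. The approximation theorem is due to Posilicano. Related work treats other boundary conditions [9], a wedge joined to a half-line [2], and point interactions on unbounded domains, including wedges [6]. I know of no proof of the approximation theorem other than the one in [8].

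That proof has three stages.

1. It decomposes $D(A)$ into $H^2$ functions and corner singularities. This uses [1], an a priori $H^2$ estimate, traces on the maximal domain, and Grisvard's description of $\ker S^*$ [5].
2. It deduces from this decomposition and a Hölder embedding that normalized point evaluations converge to $\tau_k$.
3. It treats the interaction of different vertices by passing from an iterated limit to a diagonal limit, appealing to Sweers' two-sided Green function estimates.

The conclusion then follows from a quoted Kreĭn formula.

### What is new

All three stages are replaced by one explicit $L^2$ estimate on a sector (Lemma 1). The key observation is that $G_y$ and $g_k$ are the images of two explicit functions under *the same bounded operator*. Likewise, the interactions between points and between vertices are values of *the same bounded form*. Both limits therefore follow by continuity.

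The proof of Theorem 1 uses none of the results listed in stages 1–3, not even [1]. We also prove the required Kreĭn formula. The index count of [1], which is the starting point of [8], is used only in Theorem 2, to see that $S$ has no further extensions. The resolvent rate, its optimality and the tangential approach (§5) are not in [8].

From [8] we keep the normalization by $\mu_k$ and the idea of passing to the limit in Kreĭn's formula. The sector Green function is classical, as is its transplantation by a cut-off (see, for example, [4, §3]). Lemma 2(a) is the classical formula for the coefficient of a corner singularity [5], obtained here as a by-product.

## 2. The Green function near a vertex

Fix a vertex and drop the index $k$. The map $x=(r,\theta)\mapsto X=r^\beta e^{i\beta\theta}$ sends the infinite sector $K=\{r>0,\ 0<\theta<\pi/\beta\}$ conformally onto the upper half-plane. The Green function of $K$ with pole $y=(\rho,\vartheta)$ is therefore
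$$E_y(x)=\frac1{2\pi}\log\frac{|X-\bar Z|}{|X-Z|},\qquad Z=\rho^\beta e^{i\beta\vartheta}.$$
It satisfies $-\Delta E_y=\delta_y$, vanishes continuously on $\partial K$, and has gradient $O(r^{\beta-1})$ at the vertex.

**Lemma 1.** $\ \|E_y-u^+(y)\,u^-\|_{L^2(K)}\le C_\beta\,\rho$.

*Proof.* For $r\ne\rho$ put $q=\min(r/\rho,\rho/r)^\beta$. The series $-\log|1-qe^{i\varphi}|=\sum_{m\ge1}q^m\cos(m\varphi)/m$, taken at $\varphi=\beta(\theta\pm\vartheta)$, gives
$$E_y(x)=\frac1\pi\sum_{m\ge1}\frac{q^m}{m}\,\sin m\beta\vartheta\,\sin m\beta\theta .$$
For $r>\rho$, the first term is exactly $u^+(y)u^-(x)$. Parseval's identity in $\theta$ and the substitution $r=\rho t$ give
$$\|E_y-u^+(y)u^-\|_{L^2(K)}^2=\frac{\rho^2}{2\pi\beta}\sum_{m\ge1}c_m\sin^2m\beta\vartheta, \tag{3}$$
where
$$c_1=\int_0^1(t^\beta-t^{-\beta})^2\,t\,dt=\frac{\beta^2}{1-\beta^2},$$
$$c_m=\frac1{m^2}\int_0^\infty\min(t,1/t)^{2m\beta}\,t\,dt=\frac{\beta}{m(m^2\beta^2-1)}\qquad(m\ge2).$$
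The integrals converge because $\beta<1<2\beta$, and $\sum c_m<\infty$. ∎

Dividing by $\mu_k$, we obtain
$$\|E_{y_k}/\mu_k-u_k^-\|_{L^2(W_k)}\le C\varepsilon. \tag{4}$$

**Lemma 2.**

(a) *For all $f\in L^2(\Omega)$, $\ \tau_k(Rf)=\langle g_k,f\rangle$.*

(b) *$\|G_{y_k}/\mu_k-g_k\|_{L^2(\Omega)}\le C\varepsilon$.*

(c) *For $j\ne k$, the number $\tau_kg_j$ exists, is real, and equals $\tau_jg_k$. As $\varepsilon\to0$,*
$$\frac{G_{y_j}(y_k)}{\mu_j\mu_k}=\tau_kg_j+O(\varepsilon).$$

*Proof.* The commutator
$$L_kw=\Delta(\chi_kw)-\chi_k\Delta w=2\operatorname{div}(w\nabla\chi_k)-w\Delta\chi_k$$
is bounded from $L^2(W_k)$ to $H^{-1}(\Omega)$. Hence $RL_k:L^2(W_k)\to H^1_0(\Omega)$ is bounded. For $y=(\rho,\vartheta)\in W_k$ with $\rho<a/3$,
$$G_y=(\chi_k+RL_k)E_y,\qquad g_k=(\chi_k+RL_k)u_k^- . \tag{5}$$
The second formula is the definition of $g_k$. The first holds because its right side has Laplacian $\chi_k\Delta E_y=-\delta_y$ and agrees near $\partial\Omega$ with an element of $H^1_0$.

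Part (b) follows from (4) and (5).

In the same way, Lemma 1 and (5) give
$$|(Rf)(y)-u_k^+(y)\langle g_k,f\rangle|=|\langle G_y-u_k^+(y)g_k,f\rangle|\le C\rho\|f\| .$$
Integrate over $\rho<t$. The error is $O(t^3)$, while the integral of $u_k^+$ is a positive constant times $t^{2+\beta_k}$. This proves (a).

For (c), note that $L_jE_{y_j}$ and $L_ju_j^-$ are $L^2$ functions vanishing outside $W_j$. By (5), on $W_k$ we have $G_{y_j}=RL_jE_{y_j}$ and $g_j=RL_ju_j^-$. Hence
$$\begin{aligned}
G_{y_j}(y_k)&=\langle G_{y_k},L_jE_{y_j}\rangle=\langle\nabla RL_kE_{y_k},\nabla RL_jE_{y_j}\rangle,\\
\tau_kg_j&=\langle g_k,L_ju_j^-\rangle=\langle\nabla RL_ku_k^-,\nabla RL_ju_j^-\rangle .
\end{aligned}\tag{6}$$
The last step in each line uses (5), the vanishing of $\chi_k$ on $W_j$, and the identity $\langle w,h\rangle=\langle\nabla w,\nabla Rh\rangle$ for $w\in H^1_0$.

The right sides of (6) are real and symmetric in $j,k$. They are values of a single bounded sesquilinear form on $L^2(W_k)\times L^2(W_j)$, so (4) gives (c). ∎

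## 3. Kreĭn's formula

The next lemma is the finite-rank case of the Kreĭn–Višik–Birman theory, in the parametrization of [7]. We prove it directly.

Let $F:\mathbb C^n\to L^2(\Omega)$ be a linear map such that
$$F\xi\in D(A)\ \Longrightarrow\ \xi=0. \tag{7}$$
Let $S_F$ be the restriction of $A$ to $R(\ker F^*)$. For $B$ Hermitian on $V$, define the operator
$$H(F,\Pi,B):\ Rf+F\xi\longmapsto f\qquad(f\in L^2,\ \ \xi\in V,\ \ \Pi F^*f=B\xi).$$
It is well defined by (7).

**Lemma 3.** *The operators $H=H(F,\Pi,B)$ are exactly the self-adjoint extensions of $S_F$. Put $T=(1+zR)^{-1}$. Whenever both resolvents exist, $Q=B+z\Pi F^*TF\Pi$ is invertible on $V$, and*
$$(H+z)^{-1}=(A+z)^{-1}+TF\,Q^{-1}\,\Pi F^*T. \tag{8}$$

*Proof.* The operator $H$ extends $S_F$. It is symmetric, because $\langle u,Hu\rangle=\langle Rf,f\rangle+\langle\xi,B\xi\rangle$ is real.

Suppose that $A+z$ is invertible and $H+z$ is injective, as is the case for nonreal $z$. For $u=Rf+F\xi$, the equation $f+zu=h$ is equivalent to $f=T(h-zF\xi)$. With this $f$,
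$$u=(A+z)^{-1}h+TF\xi,$$
and the condition $\Pi F^*f=B\xi$ becomes $Q\xi=\Pi F^*Th$.

Taking $h=0$, we see that $Q\xi=0$ implies $TF\xi\in\ker(H+z)$, and so $\xi=0$. Thus $Q$ is invertible, $H+z$ is onto, and (8) holds.

The domain of $H$ is dense: if $h=(H+i)u$ is orthogonal to it, then $0=\operatorname{Im}\langle u,h\rangle=\|u\|^2$. Since $H\pm i$ are onto, $H$ is self-adjoint.

Conversely, let $H'$ be a self-adjoint extension of $S_F$. Let $u\in D(H')$ and $f=H'u$. For $h\in\ker F^*$,
$$\langle u-Rf,h\rangle=\langle u,H'Rh\rangle-\langle H'u,Rh\rangle=0 .$$
Hence $u=Rf+F\xi$ for some $\xi$. Let $V$ be the space of all $\xi$ that occur. For two elements of $D(H')$, symmetry gives $\langle\xi,F^*f'\rangle=\langle F^*f,\xi'\rangle$. So $B\xi:=\Pi F^*f$ is well defined and Hermitian on $V$. Then $H'\subset H(F,\Pi,B)$, and equality holds because both operators are self-adjoint. ∎

## 4. Proofs of the theorems

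**Proof of Theorem 1.** Define
$$F\xi=\sum_k\xi_kg_k,\qquad F_Y\xi=\sum_k\xi_k\,\frac{G_{y_k}}{\mu_k}.$$
Both maps satisfy (7). Indeed, by (5) their columns are, modulo $H^1_0$, functions with disjoint supports that do not belong to $H^1$.

Let $\Lambda$ and $\Lambda_Y$ be the real symmetric matrices with zero diagonal and
$$\Lambda_{kj}=\tau_kg_j,\qquad(\Lambda_Y)_{kj}=\frac{G_{y_j}(y_k)}{\mu_j\mu_k}\qquad(j\ne k).$$
By Lemma 2(a), the boundary condition in (1) is $\Pi(F^*f+\Lambda\xi)=\Theta\xi$. Thus
$$H^{\Pi,\Theta}=H(F,\Pi,\Theta-\Pi\Lambda\Pi). \tag{9}$$

In (2), taken with the parameters $(\Pi_Y,\Theta_Y)$, put $\xi=M\eta\in V$. Then $u=Rf+F_Y\xi$, and the boundary condition reads
$$M(F_Y^*f+\Lambda_Y\xi-\Theta\xi)\perp M^{-1}V .$$
Since $M$ is Hermitian, this means $F_Y^*f+\Lambda_Y\xi-\Theta\xi\perp V$. Thus
$$H_Y^{\Pi_Y,\Theta_Y}=H(F_Y,\Pi,\Theta-\Pi\Lambda_Y\Pi). \tag{10}$$

By Lemma 3, both operators are self-adjoint. The same computation with every $\mu_k$ replaced by $1$ applies to any distinct points $y_k$, since the logarithmic singularities give (7). It shows that the operators (2) are exactly the self-adjoint extensions of $A$ restricted to the functions vanishing on $Y$.

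By Lemma 2, $\|F_Y-F\|+\|\Lambda_Y-\Lambda\|=O(\varepsilon)$. For fixed $\Pi$ and nonreal $z$, the right side of (8) is built from products and the inverse of an invertible matrix. It is therefore a locally Lipschitz function of $(F,B)$ in operator norm. Comparing (9) and (10) proves the theorem. ∎

**Proof of Theorem 2.** Let $u\in D(S)$. By Sobolev's embedding, $u$ is Hölder continuous on $\overline\Omega$ with every exponent below $1$, and it vanishes at $v_k$. Hence $\tau_ku=0$ for all $k$, and Lemma 2(a) gives
$$S\subset S_F\subset A .$$
Since $F^*$ is onto, $D(S_F)$ has codimension $n$ in $D(A)$. So does $D(S)$, because $S$ is closed with deficiency indices $(n,n)$ [1]. Therefore $S=S_F$.

Lemma 3 and (9) now give the classification and the resolvent formula, with $F_z=TF$ and $\Gamma_z=zF^*TF-\Lambda$. It remains to write these out. The definitions of $g_k$ and $p_k$ give
$$Tg_k=\sigma_k-(A+z)^{-1}p_k,\qquad zg_k=p_k+(1+zR)\Delta\sigma_k .$$
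The first identity is the stated form of $F_z$. Since $R$ has a symmetric kernel, the two together give
$$\begin{aligned}
z\int g_k\,Tg_j&=\int p_k\,Tg_j+\int g_j\,\Delta\sigma_k\\
&=z\int\sigma_k\sigma_j+\int\Delta\sigma_k\,R\Delta\sigma_j-\int p_k\,(A+z)^{-1}p_j .
\end{aligned}$$
For $j\neq k$, the first term in the last line vanishes and the second equals $\Lambda_{kj}$ by (6). This is the stated form of $\Gamma_z$. ∎

## 5. Two complements

These are not needed for the theorems above.

**Very tangential approach.** Put $s=\sin\beta\vartheta$. We have $c_m\le Cm^{-3}$ and $|\sin m\beta\vartheta|\le\min(1,ms)$. Splitting the sum in (3) at $m=1/s$ bounds it by $Cs^2\log(e/s)$. Hence (4) holds with
$$\varepsilon=\max_k\ \rho_k^{1-\beta_k}\sqrt{\log(e/\sin\beta_k\vartheta_k)} .$$
The quantity $\varepsilon$ entered the proof only through (4), so Theorem 1 holds with this choice too. In particular, $\sin\beta_k\vartheta_k$ may tend to zero like any power of $\rho_k$.

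**The exponent is optimal.** No choice of coupling at the points $Y$ gives a better exponent.

**Proposition.** *Suppose that $V$ contains a vector $\xi$ with $\xi_k=1$, and let $z$ be nonreal. There is $c>0$ such that, for all $Y$ as in Theorem 1 and all parameters $(\Pi',\Theta')$,*
$$\big\|(H^{\Pi,\Theta}+z)^{-1}-(H_Y^{\Pi',\Theta'}+z)^{-1}\big\|\ge c\,\rho_k^{1-\beta_k}.$$

*Proof.* Let $Q$ be the matrix in (8) for $H^{\Pi,\Theta}$. Since $F^*T$ is onto, we can fix $h$ with $\Pi F^*Th=Q\xi$. By (8), the difference of the resolvents sends $h$ to $Tw$, where
$$w=F\xi-\sum_j\eta_jG_{y_j}$$
for some $\eta\in\mathbb C^n$.

Consider $w-u_k^-$ on the sector $W'=W_k\cap\{r<\rho_k\}$. By (5), it is harmonic, vanishes on the two sides, and has finite energy near $v_k$. Its coefficient of $\sin\beta_k\theta$ is therefore a combination of $r^{\beta_k}$ and $r^{-\beta_k}$, and finite energy excludes $r^{-\beta_k}$. Bessel's inequality and scaling give
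$$\|w\|\ge\min_{b\in\mathbb C}\|u_k^--b\,u_k^+\|_{L^2(W')}=c'\rho_k^{1-\beta_k},$$
with $c'>0$ depending only on $\beta_k$. Finally, $\|Tw\|\ge\|w\|/\|1+zR\|$, and $h$ does not depend on $Y$, $\Pi'$ or $\Theta'$. ∎

## References

1. M. Sh. Birman and G. E. Skvortsov, *On square summability of highest derivatives of the solution of the Dirichlet problem in a domain with piecewise smooth boundary*, Izv. Vyssh. Uchebn. Zaved. Mat. 1962, no. 5, 12–21.
2. R. Carlone and A. Posilicano, *A quantum hybrid with a thin antenna at the vertex of a wedge*, arXiv:1612.03025.
3. V. Derkach and M. Malamud, *Weyl function of a Hermitian operator and its connection with characteristic function*, arXiv:1503.08956.
4. M. Dindoš and V. Maz'ya, *$L^p$ solvability of the stationary Stokes problem on domains with conical singularity in any dimension*, arXiv:1007.5495.
5. P. Grisvard, *Singularities in Boundary Value Problems*, Masson and Springer, 1992.
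6. D. Noja and F. Raso Stoia, *The Dirichlet Laplacian with a point interaction on unbounded Lipschitz domains*, arXiv:2607.04349.
7. A. Posilicano, *Self-adjoint extensions of restrictions*, Oper. Matrices 2 (2008), 483–506.
8. A. Posilicano, *On the many Dirichlet Laplacians on a non-convex polygon and their approximations by point interactions*, J. Funct. Anal. 265 (2013), 303–323; arXiv:1104.5264. Statements and numbering refer to the arXiv version.
9. L. Raimondi, *Self-Adjoint Extensions for Symmetric Laplacians on Polygons*, PhD thesis, Università degli Studi dell'Insubria.
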